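# Indexing in the Dark

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a polynomial-time algorithm that learns Gittins's multi-armed bandit problem, with unknown rewards and transitions, at the minimax rate. For $n$ arms with $d$ states each, effective horizon $H$ and $T$ episodes, its regret is $\tilde O(H\sqrt{ndT}+Hnd^2)$, and the first term is unavoidable. This closes a gap of $\sqrt d$ left open by Gast, Gaujal and Khun. The result follows from a theorem on Markovian search under matroid constraints, which also covers Pandora's box. The main obstacle is that the value of a pull depends on the states of all the other arms. We remove it by an argument analogous to the switching trick that Roughgarden and Schrijvers introduced for learning auctions.

## 1 Introduction

The classical theory of sequential allocation, due to Gittins [9] and Weitzman [21], assumes that each alternative evolves by a known Markov chain. It shows that an optimal policy gives every state an *index* and always works on an alternative of highest index. In applications the chain has to be estimated from the outcomes of the very decisions being optimized. We study how much this costs, in the episodic framework of Gast, Gaujal and Khun [6].

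In a *Markovian bandit* there are $n$ arms, each with $d$ states. Pulling an arm yields a random reward in $[0,1]$ and moves that arm to a random state. After each pull the episode ends with probability $1/H$, so the expected total reward is the usual discounted reward with factor $1-1/H$. A learner who knows neither rewards nor transitions plays $T$ episodes. Its *regret* is its expected total shortfall against a policy that knows both. For fixed $H$, the bounds of [6] are $\tilde O(d\sqrt{nT})$ from above and $\Omega(\sqrt{ndT})$ from below. To our knowledge the gap has remained open.

We work in the more general model of *Markovian search* [5, 12]. There is a set $\mathcal S$ of $S$ states, and there are $n$ tokens.

- Pulling a token at state $s$ draws a fresh pair $(C,Y)$ from an unknown distribution $P_s$. The learner sees the pair and pays $C\in[0,1]$, and the token moves to $Y$.
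- The position $Y$ is either a state or a *prize*, which is a number in $[0,1]$. A token at a prize cannot be pulled, but it can be *selected*.
- The selected tokens must form an independent set of a matroid of rank at most $k$, where $1\le k\le n$.
- The learner may stop at any time. Its payoff is the sum of the selected prizes minus the costs paid.

Before each episode an adversary, who sees the past, announces the matroid and a starting state for each token. From any state, a token reaches a prize within $L$ pulls in expectation, where $L$ is known. At most $B$ states can follow a given state in one pull. Prizes do not count toward $S$ or $B$, and their distributions are arbitrary.

### 1.1 Our Results

Our main result (Theorem 3.1) is a polynomial-time algorithm for Markovian search with regret
$$\tilde O\big(\sqrt{kST}+S(B+k)\big).$$
The number of tokens and the path length $L$ enter only through logarithms. The first term is necessary (Theorem A.2).

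For Markovian bandits this gives regret $\tilde O(H\sqrt{ndT}+Hnd^2)$, and we prove a lower bound of $\Omega(H\sqrt{ndT})$. The minimax regret is therefore determined in all four parameters, up to logarithmic factors, once $T\ge nd^3$. If each state has $O(1)$ successors, it is determined for all $T\ge nd$. For Pandora's box with $n$ boxes and a rank-$k$ matroid we obtain $\tilde O(\sqrt{knT}+kn)$. We do not determine the optimal logarithmic factors or the optimal additive term.

In measuring loss through curves we follow Roughgarden and Schrijvers [16], who learn the ironed intervals of an optimal auction from samples. Their switching trick moves ironing from the allocation rule to the revenue curve. The learned and optimal auctions then become the same greedy rule applied to two curves, and only the curves have to be compared. They also make their estimation errors one-sided.

Both steps have analogues for index policies (Proposition 2.2 and Lemma 3.2). The regret of a policy on an exponentially large state space becomes a sum of errors in single-token curves, each curve having one real parameter. We never compare estimated indices with true ones.

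### 1.2 Why Markovian Search Is Interesting

Markovian search describes any process in which options are investigated in costly stages before a few are chosen. Examples are interviewing candidates and running trials on drug compounds. It contains Pandora's box and, as Section 4 shows, discounted bandits.

It is also a test of whether learning can exploit the structure that makes planning easy. A Markovian bandit is a Markov decision process (MDP) with $d^n$ states, so general regret bounds for MDPs are exponential in $n$. The index theorem reduces planning to one arm at a time. We show that learning reduces in the same way, with no loss in the leading term beyond logarithms.

### 1.3 Why Markovian Search Is Hard

Optimal regret bounds for MDPs [2, 23] save a square root of the number of states by estimating each transition law only against one fixed test function, the optimal value function. In a Markovian bandit, the test function for one arm depends on the states of all the others, so there appear to be $d^{n-1}$ of them. Estimating the whole transition law instead costs the extra factor $\sqrt d$. Moreover, Gast et al. [6] show that optimism over confidence sets of transition matrices cannot in general be implemented by indices computed arm by arm.

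Two examples show what else an algorithm must cope with.

**Example 1.1 (Underestimates Persist).** There is one token and one state. A pull costs $1/4$ and gives prize $0$ or $1$ with equal probability. Consider a learner who pulls once and then trusts the empirical distribution. With probability $1/2$ it never pulls again, and it loses $1/4$ in every later episode.

**Example 1.2 (Indices Are Unstable).** A pull costs $p/2$ and gives prize $1$ with probability $p$, and prize $0$ otherwise. The index is $1/2$. If the probability is $2p$ instead, the index is $3/4$. The two cases cannot be told apart with $o(1/p)$ samples, yet the payoff at stake is only $O(p)$.

The first example tells us to err upward. The second tells us to measure errors in payoffs and not in indices.

### 1.4 Related Work

Gast et al. [6] analyze versions of posterior sampling, UCRL2 and UCBVI for Markovian bandits, all with regret $\tilde O(d\sqrt{nT})$ for fixed $H$. Theirs is the closest work to ours. Duff [4] learns indices by Q-learning, without regret bounds. Tekin and Liu [19] study a long-run average criterion, whose benchmark is the best single arm.

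Weber [20] proved the index theorem using *prevailing charges*, which are the levels of Section 2.2. The potential argument in Lemma 3.2 is a version of his proof. The single-arm curves we use go back to Whittle's retirement problem [22]. Dumitriu et al. [5], Kleinberg et al. [13], Singla [17] and Gupta et al. [12] extend these ideas to search and to combinatorial constraints, with known distributions. Gupta et al. also prove robustness to small errors in the transition probabilities. Glazebrook [10] bounds the loss of suboptimal policies through differences of indices, and Caro and Das Gupta [3] study robust indices.

For Pandora's box with $k=1$, Guo et al. [11] determine the sample complexity up to logarithms, and Gatmiry et al. [8] prove an $\Omega(\sqrt{nT})$ regret lower bound. Liu et al. [14] match that bound up to logarithms. Agarwal et al. [1] treat a broad class of stochastic problems, with regret at least linear in $n$. Ramakrishna et al. [15] and Gast et al. [7] learn Gittins policies for the M/G/1 queue from samples of job sizes, which is a different problem.

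Our estimator uses tools developed for single MDPs. Variance-dependent bonuses and the summation of variances along a trajectory appear in Azar et al. [2]. Monotone optimistic updates, recomputed when a count doubles, appear in Zhang et al. [23] and Tarbouriech et al. [18].

What is new here is the reduction that lets these tools act on one token at a time, and the resulting optimal rate.

### 1.5 Organization

Section 2 introduces profit curves and proves the switching trick. Section 3 gives the algorithm and its analysis. Section 4 treats discounted bandits, Pandora's box and constraints beyond matroids. Appendix A proves the lower bounds.

## 2 Preliminaries

### 2.1 Empirical Means and Bernstein's Inequality

We write $\widehat{\mathbb E}$ and $\widehat{\mathrm{Var}}$ for the mean and variance under the empirical distribution of $N$ i.i.d. samples. Suppose $|X-\mathbb EX|\le R$ and $0<\theta\le 1/R$. Since $e^x\le1+x+x^2$ for $x\le1$, the Chernoff method shows that with probability at least $1-2e^{-\ell}$,
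$$|\widehat{\mathbb E}X-\mathbb EX|\le\theta\,\mathrm{Var}X+\frac{\ell}{\theta N}.\tag{1}$$
For an event of probability $p>0$, the choice $\theta=\min\{1,\sqrt{\ell/(Np)}\}$ gives
$$|\hat p-p|\le2\sqrt{p\ell/N}+2\ell/N.\tag{2}$$

### 2.2 Optimal Policies using the Profit Curve

Let $\mathcal X$ be the set of positions, that is, states and prizes. We write $\mathbb E_s$ and $\mathrm{Var}_s$ for moments under $P_s$, and $c(s)=\mathbb E_sC$.

**The profit curve.** Consider one token alone, and suppose that selecting it incurs a charge $\lambda\in[0,1]$. Let $u_\lambda(x)$ be the optimal expected payoff from position $x$. For prizes $y$ and states $s$,
$$u_\lambda(y)=(y-\lambda)^+,\qquad u_\lambda(s)=\max\{0,\ \mathbb E_s[u_\lambda(Y)-C]\}.\tag{3}$$
Clearly $0\le u_\lambda\le1-\lambda$, and $u_\lambda$ is nonincreasing in $\lambda$. We call $\lambda\mapsto u_\lambda(s)$ the *profit curve* of $s$. A positive Gittins index is the charge at which this curve reaches zero.

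If $R(q)$ is the best payoff of a policy that selects the token with probability $q$, then $u_\lambda(s)=\max_q(R(q)-\lambda q)$. So $R$ is the counterpart of an ironed revenue curve, and $\lambda$ is the counterpart of an ironed virtual value.

**Priority policies and ironing.** A *priority function* $\gamma$ assigns a number at most $1$ to each state. We set $\gamma(y)=y$ on prizes. A token is *eligible* if it is unselected and can be added to the selected set without violating independence.

The policy $\pi_\gamma$ repeatedly takes the eligible token whose position has highest priority, breaking ties by a fixed order on tokens. It pulls that token if it is at a state, and selects it if it is at a prize. It stops when no eligible token has nonnegative priority.

Imagine that the whole path of each token $a$, ending at a prize $y_a$, is drawn in advance. Let $\kappa_a$ be the least priority on this path, the prize included. For a set $I$ of tokens, let $\kappa(I)=\sum_{a\in I}\kappa_a$.

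Let the $t$-th pull of an episode be made at state $s_t$, with outcome $(C_t,Y_t)$. Its *level* $\lambda_t$ is the least priority among the states that the pulled token has occupied so far, including $s_t$. Thus $0\le\lambda_t\le\gamma(s_t)$. A *block* is the set of pulls of one token at one level. Blocks are our ironed intervals: the policy treats all pulls in a block alike, whatever their own priorities.

Our learner will sometimes *abandon* an episode right after a pull. Let $Z\in\{0,1\}$ indicate this. Let $I$ be the set that $\pi_\gamma$ would select if run to the end, and let $I'\subseteq I$ be the set actually selected. The last token pulled was eligible, so $|I'|+Z\le k$.

Call a family of functions $f_\lambda:\mathcal X\to[0,1]$, with one member for each possible level, *adapted* to $\gamma$ if $f_\lambda(x)=0$ whenever $\gamma(x)<\lambda$.

**Lemma 2.1.** *The following hold in every run.*

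*(a) The set $I$ is the output of the greedy algorithm for the weights $\kappa_a$, run on the tokens with $\kappa_a\ge0$. Hence $I$ is an independent set of maximum weight.*

*(b) There is a set $A\subseteq I'$, with $\kappa_a=y_a$ for all $a\in I'\setminus A$, such that every adapted family satisfies*
$$\sum_t\big(f_{\lambda_t}(Y_t)-f_{\lambda_t}(s_t)\big)\le Z+\sum_{a\in A}f_{\kappa_a}(y_a).$$

*Proof.* (a) Suppose $a$ is selected while $b$ is also eligible. The policy chose $a$ at every position on its path, including one of priority $\kappa_a$. Hence $\kappa_a\ge0$. At that moment $b$ was eligible and had priority at least $\kappa_b$. So $a$ precedes $b$ in the greedy order, ties included. When the policy stops, every eligible token $b$ has $\kappa_b<0$. This is exactly the greedy algorithm.

(b) At the first pull of a block of level $\lambda$, the token has priority exactly $\lambda$ and beats every other eligible token. It continues to beat them while its priority is at least $\lambda$. The pulls of the block are therefore consecutive, and their terms telescope to at most $f_\lambda(x)$, where $x$ is the position after the last of them.

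There are three cases.

1. The episode is abandoned at this point. This happens $Z$ times and contributes at most $1$.
2. We have $\gamma(x)<\lambda$. The block contributes at most $0$.
3. The position $x$ is a prize $y_a\ge\lambda$. Then $a$ is selected at once and $\kappa_a=\lambda$.

Let $A$ consist of the tokens in case 3. For any other selected token, the last block ended at a prize below its level, so $\kappa_a=y_a$. ∎

**The switching trick.** Let $G(\gamma)=\mathbb E\,\kappa(I)$. By Lemma 2.1(a), this is the value of the plain greedy algorithm on the ironed weights $\kappa$. The next statement switches from the ironed policy on the true payoffs to the plain algorithm on the ironed payoffs. The price of the switch is measured on single-token curves.

**Proposition 2.2 (Switching Trick).** *Let $f$ be adapted to $\gamma$, with $f_\lambda(y)=(y-\lambda)^+$ on prizes. Define the gap*
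$$e_\lambda(s)=f_\lambda(s)-\mathbb E_s[f_\lambda(Y)-C].$$
*Then a run of $\pi_\gamma$, possibly abandoned, satisfies*
$$\mathbb E[\text{payoff}]\ge G(\gamma)-\mathbb E\sum_te_{\lambda_t}(s_t)-(k+1)\,\mathbb EZ,\tag{4}$$
$$\mathbb E\sum_tc(s_t)\le k+\mathbb E\sum_te_{\lambda_t}(s_t).\tag{5}$$

*Proof.* Given the past, $f_{\lambda_t}(Y_t)-f_{\lambda_t}(s_t)$ has mean $c(s_t)-e_{\lambda_t}(s_t)$. The terms are bounded, and their number has expectation at most $nL$. Optional stopping and Lemma 2.1(b) give
$$\mathbb E\sum_tc(s_t)-\mathbb E\sum_te_{\lambda_t}(s_t)\le\mathbb E\Big[Z+\sum_{a\in I'}(y_a-\kappa_a)\Big].$$
The right side is at most $\mathbb E[Z+|I'|]\le k$, which proves (5). The expected payoff is $\mathbb E[\sum_{a\in I'}y_a-\sum_tc(s_t)]$. So the same inequality, together with $\kappa(I')\ge\kappa(I)-kZ$, proves (4). ∎

### 2.3 Notation

From now on a hat marks a quantity computed from data, and $e_\lambda$ is the gap of the family $f=\hat u$.

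| Symbol | Meaning |
|---|---|
| $u_\lambda$ | true profit curve at charge $\lambda$ |
| $\hat u_\lambda$ | estimated profit curve |
| $w_\lambda$ | the difference $\hat u_\lambda-u_\lambda$ |
| $N(s)$ | number of samples from $P_s$ in use |
| $\mathrm{OPT}$ | optimal expected payoff in the current episode |

## 3 Regret for Markovian Search

**Theorem 3.1 (Main Theorem).** *Algorithm 2 runs in time polynomial in $S,n,L,T$, given an independence oracle. Its regret is*
$$O\big(\ell\sqrt{kST}+\ell^2S(B+k)\big),\qquad\text{where }\ell=O(\log(2nLST)).$$

### 3.1 The Optimistic Index Policy

The parameters are
$$\eta=\frac1T,\qquad\Lambda=\{0,\eta,2\eta,\dots,1\},\qquad\zeta=\frac1{nLT},\qquad J=\lceil\log_2(nLT)\rceil,$$
$$\ell=\ln\big(4nLTS(J+1)(2T+S+3)\big),\qquad\alpha=\min\Big\{\frac1{240},\ \ell\sqrt{\frac S{kT}}\Big\}.$$

Let $N(s)=0$ if $s$ has never been pulled. Otherwise let $N(s)$ be the largest of $1,2,4,\dots,2^J$ that does not exceed the number of pulls made at $s$. For $v:\mathcal X\to[0,2]$, use the first $N(s)$ outcomes at $s$ to define
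$$U_s(v)=\widehat{\mathbb E}[v(Y)-C]+\alpha\,\widehat{\mathrm{Var}}[v(Y)-C]+\frac{7\ell}{\alpha N(s)}.$$
If $N(s)=0$, set $U_s(v)=\infty$.

Adding a constant to $v$ adds the same constant to $U_s(v)$. Also, $U_s$ is monotone in $v$. Indeed, write $z_i=v(Y_i)-C_i\in[-1,2]$. The derivative of $U_s$ in $z_i$ is $(1+2\alpha(z_i-\bar z))/N(s)$, which is positive.

> **Algorithm 1: ComputePriorities.** Every function below equals $(y-\lambda)^+$ on prizes.
> 1. Set $v_\lambda(s)=1-\lambda$ for all $s\in\mathcal S$ and $\lambda\in\Lambda$.
> 2. Set $\hat u_\lambda(s)=\max\{0,\min\{1-\lambda,\ U_s(v_\lambda)\}\}$ for all $s$ and $\lambda$.
> 3. If $v_\lambda(s)-\hat u_\lambda(s)>\zeta$ for some $s$ and $\lambda$, set $v=\hat u$ and go to step 2.
> 4. Return $\gamma(s)=\max\{\lambda\in\Lambda:\hat u_\lambda(s)>0\}$, or $\gamma(s)=-\eta$ if this set is empty.

> **Algorithm 2: OptimisticIndex.** In each episode:
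> 1. Obtain $\gamma$ from Algorithm 1.
> 2. Run $\pi_\gamma$. Abandon the episode as soon as a pull changes some $N(s)$.

Each charge $\lambda$ gets its own optimistic estimate. The estimates need not come from one Markov chain, so $\pi_\gamma$ need not be optimal for any plausible model. The analysis does not require this.

### 3.2 Regret in Terms of Profit Curves

We first show that if the estimated curves lie above the true ones, then the gaps are all that has to be controlled.

**Lemma 3.2.** *Suppose that $(\hat u_\lambda)_{\lambda\in\Lambda}$ is adapted to $\gamma$ and that $\hat u_\lambda\ge u_\lambda$, with equality on prizes. Suppose also that $\gamma(s)+\eta\in\Lambda$ for every state $s$. Then a run of $\pi_\gamma$ satisfies*
$$\mathrm{OPT}-\mathbb E[\text{payoff}]\le k\eta+(k+1)\,\mathbb EZ+\mathbb E\sum_te_{\lambda_t}(s_t).$$

*Proof.* By (4), it suffices to prove $\mathrm{OPT}\le G(\gamma)+k\eta$.

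Put $h(s)=\gamma(s)+\eta$ on states and $h(y)=y$ on prizes. Then $u_{h(x)}(x)=0$ at every position $x$. On states this holds because $u_{h(s)}(s)\le\hat u_{h(s)}(s)=0$.

Run an arbitrary policy. Let $\theta_a$ be the least value of $h$ that token $a$ has met so far. Let $\Phi_a=u_{\theta_a}(x_a)\ge0$, where $x_a$ is its current position. Initially $\Phi_a=0$.

When $a$ is pulled and moves from $s$ to $Y$, its new potential equals $u_{\theta_a}(Y)$ evaluated with the old $\theta_a$. This is clear if $h(Y)\ge\theta_a$, and otherwise both quantities are zero. By (3), the pull raises the potential by at most $c(s)$ in expectation. So the expected total cost is at least the expected final value of $\sum_a\Phi_a$.

A selected token ends with $\Phi_a=y_a-\theta_a$ and $\theta_a\le\kappa_a+\eta$. If the policy selects the set $I^*$, its expected payoff is therefore at most
$$\mathbb E\sum_{a\in I^*}\theta_a\le\mathbb E\,\kappa(I^*)+k\eta\le G(\gamma)+k\eta,$$
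where the last step is Lemma 2.1(a). ∎

The other tokens now matter only through the level $\lambda_t$. In place of exponentially many test functions we have the $T+1$ functions $u_\lambda$.

### 3.3 Bounding the Error in the Profit Curve

The rest of the proof has three steps.

- Lemmas 3.3 and 3.4 show that the estimated curves satisfy the hypotheses of Lemma 3.2.
- Lemma 3.5 bounds each gap by variances and a term of order $1/N(s)$.
- Lemma 3.6 shows that the variances telescope along blocks.

**Lemma 3.3.** *Algorithm 1 stops within $S(T+1)/\zeta+1$ iterations. Its output satisfies $\gamma(s)+\eta\in\Lambda$, and $\hat u$ is adapted to $\gamma$. If $\lambda\in\Lambda$ and $\lambda\le\gamma(s)$, then $\hat u_\lambda(s)\le U_s(\hat u_\lambda)+\zeta$.*

*Proof.* Since $U_s$ is monotone, induction shows that the iterates never increase and that each is nonincreasing in $\lambda$. Every iteration but the last lowers $\sum_{s,\lambda}v_\lambda(s)$ by more than $\zeta$. This bounds the number of iterations.

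We have $\hat u_1=0$, so $\gamma(s)\le1-\eta$. By monotonicity in $\lambda$, we have $\hat u_\lambda(s)>0$ exactly when $\lambda\le\gamma(s)$. In that case
$$\hat u_\lambda(s)\le U_s(v_\lambda)\le U_s(\hat u_\lambda+\zeta)=U_s(\hat u_\lambda)+\zeta.\qquad∎$$

Fix $s$, a charge $\lambda\in\Lambda$ and a sample size $N\in\{1,2,\dots,2^J\}$. Let $z=u_\lambda(Y)-C\in[-1,1]$ have mean $m$ and variance $\sigma^2=\sigma_\lambda^2(s)$ under $P_s$. Put
$$\Delta=\widehat{\mathbb E}z-m,\qquad W=\widehat{\mathbb E}(z-m)^2.$$
Apply (1) to $z$ with $\theta=\alpha/4$. Apply it also to $(z-m)^2\in[0,4]$, whose variance is at most $4\sigma^2$, with $\theta=1/8$. The resulting inequalities are
$$|\Delta|\le\frac{\alpha\sigma^2}4+\frac{4\ell}{\alpha N},\qquad|W-\sigma^2|\le\frac{\sigma^2}2+\frac{8\ell}N.\tag{6}$$

Call an episode *good* if the samples in use at its start satisfy two conditions at every state with $N(s)\ge1$:

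- (6) holds for all $\lambda\in\Lambda$.
- (2) holds for each event "$Y=s'$" and for the event "$Y$ is a prize." At most $B+1$ of these events have positive probability.

The successive outcomes at a state are i.i.d. A union bound over all states and sample sizes shows that an episode fails to be good with probability at most
$$2S(J+1)(2T+S+3)e^{-\ell}=\frac1{2nLT}.$$

**Lemma 3.4.** *In a good episode, $\hat u_\lambda\ge u_\lambda$ for all $\lambda\in\Lambda$.*

*Proof.* Let $N=N(s)\ge1$. We have $\widehat{\mathrm{Var}}\,z=W-\Delta^2$ and $|\Delta|\le2$. By (6),
$$\Delta+\alpha\,\widehat{\mathrm{Var}}\,z\ \ge\ \alpha W-\tfrac32|\Delta|\ \ge\ \frac{\alpha\sigma^2}8-\frac{8\alpha\ell}N-\frac{6\ell}{\alpha N}\ \ge\ -\frac{7\ell}{\alpha N}.$$
Thus $U_s(u_\lambda)\ge\mathbb E_s[u_\lambda(Y)-C]$, which also holds when $N(s)=0$. Algorithm 1 starts with $v_\lambda\ge u_\lambda$. By monotonicity of $U_s$ and (3), every iteration preserves this inequality. ∎

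In a good episode, then, $0\le w_\lambda\le\hat u_\lambda$. So $w$ is adapted to $\gamma$, and it vanishes on prizes. Define
$$\rho_\lambda^2(s)=\mathrm{Var}_s\,w_\lambda(Y),\qquad M=\Big(\frac{12}\alpha+19(B+1)\Big)\ell,\qquad N^+(s)=\max\{N(s),1\}.$$

**Lemma 3.5.** *In a good episode, for $\lambda\in\Lambda$ with $\lambda\le\gamma(s)$,*
$$e_\lambda(s)\le\bar e_\lambda(s):=4\alpha\,\sigma_\lambda^2(s)+\frac{\rho_\lambda^2(s)}8+\zeta+\frac M{N^+(s)}.$$

*Proof.* If $N(s)=0$, then $e_\lambda(s)\le2\le M$. Otherwise write $N=N(s)$, $w=w_\lambda(Y)$, $\bar w=\mathbb E_sw$ and $\rho^2=\rho_\lambda^2(s)$. Since $\hat u_\lambda(Y)-C=z+w$, Lemma 3.3 gives
$$e_\lambda(s)\le\zeta+\frac{7\ell}{\alpha N}+\big(\Delta+2\alpha W\big)+\big(\widehat{\mathbb E}w-\bar w\big)+2\alpha\,\widehat{\mathbb E}(w-\bar w)^2.$$
By (6), $\Delta+2\alpha W\le4\alpha\sigma^2+5\ell/(\alpha N)$.

The variable $w$ takes a constant value $w_j$ on each of the at most $B+1$ events in the definition of a good episode. Let $p_j$ be their probabilities. By (2) and the inequality $2xy\le x^2/16+16y^2$,
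$$\widehat{\mathbb E}w-\bar w=\sum_j(\hat p_j-p_j)(w_j-\bar w)\le\frac{\rho^2}{16}+\frac{18(B+1)\ell}N.$$
Inequality (2) also gives $\hat p_j\le2p_j+3\ell/N$. Hence
$$2\alpha\,\widehat{\mathbb E}(w-\bar w)^2\le4\alpha\rho^2+\frac{6\alpha(B+1)\ell}N\le\frac{\rho^2}{16}+\frac{(B+1)\ell}N.$$
Adding these bounds proves the lemma. ∎

In the next lemma, expectations are conditional on the history at the start of the episode.

**Lemma 3.6.** *In a good episode, let $\mathcal E=\mathbb E\sum_t\bar e_{\lambda_t}(s_t)$ and $\Gamma=\mathbb E\sum_t\big(\zeta+M/N^+(s_t)\big)$. Then*
$$\mathcal E\le72\alpha k+\tfrac14\,\mathbb EZ+2\Gamma.$$

*Proof.* Note first that $\mathcal E$ is finite. Let $f$ be either $\hat u$ or $w$. For $\lambda\le\gamma(s)$ we have
$$f_\lambda(s)\le\mathbb E_sf_\lambda(Y)+\bar e_\lambda(s).$$
For $\hat u$, this follows from Lemma 3.5 and $C\ge0$. For $w$, subtract $u_\lambda(s)\ge\mathbb E_s[u_\lambda(Y)-C]$ from the definition of the gap.

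Since $f$ takes values in $[0,1]$, it follows that $f_\lambda(s)^2-(\mathbb E_sf_\lambda(Y))^2\le2\bar e_\lambda(s)$. Therefore
$$\mathrm{Var}_sf_\lambda(Y)\le\mathbb E_s\big[f_\lambda(Y)^2\big]-f_\lambda(s)^2+2\bar e_\lambda(s).$$
Sum this over the pulls, and apply Lemma 2.1(b) to the adapted family $f^2$. The right side of that lemma is at most $k$ for $\hat u^2$, and it equals $Z$ for $w^2$. Thus
$$\mathbb E\sum_t\mathrm{Var}_{s_t}\hat u_{\lambda_t}(Y)\le k+2\mathcal E,\qquad\mathbb E\sum_t\rho_{\lambda_t}^2(s_t)\le\mathbb EZ+2\mathcal E.$$

By (5), $\mathbb E\sum_tc(s_t)\le k+\mathcal E$. Now $z=\hat u_\lambda(Y)-w_\lambda(Y)-C$ and $\mathrm{Var}_sC\le c(s)$, so
$$\mathbb E\sum_t\sigma_{\lambda_t}^2(s_t)\le3\big(2k+\mathbb EZ+5\mathcal E\big)\le9k+15\mathcal E.$$
Substituting into the definition of $\bar e$ gives
$$\mathcal E\le36\alpha k+60\alpha\mathcal E+\tfrac18\,\mathbb EZ+\tfrac14\mathcal E+\Gamma.$$
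Since $60\alpha\le1/4$, rearranging proves the claim. ∎

*Proof of Theorem 3.1.* The running time follows from Lemma 3.3.

An episode that is not good loses at most $k+nL\le2nL$ in conditional expectation. All such episodes together contribute at most $1$ to the regret. By Lemmas 3.2–3.6, a good episode loses at most
$$k\eta+72\alpha k+3k\,\mathbb EZ+2\Gamma.$$

It remains to sum over episodes. Each $N(s)$ changes at most $J+1$ times, so at most $S(J+1)$ episodes are abandoned.

A state is pulled at most once while $N(s)=0$, and at most $2^j$ times while $N(s)=2^j<2^J$. These pulls contribute at most $S(J+1)$ to the sum of $1/N^+(s_t)$ over all episodes. The expected total number of pulls is at most $nLT\le2^J$. So the remaining pulls contribute at most $1$ in expectation, and so do the terms $\zeta$.

The regret is therefore at most
$$3+k+72\alpha kT+3kS(J+1)+2M\big(S(J+1)+1\big).$$
Finally, $J=O(\ell)$, $\alpha kT\le\ell\sqrt{kST}$ and $1/\alpha\le240+\sqrt{kT/S}/\ell$. Substituting these gives the stated bound. ∎

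## 4 Discounted Bandits and Pandora's Box

### 4.1 Discounted Bandits

**Theorem 4.1.** *For Markovian bandits with $S$ states in total, each with at most $B$ successors, a polynomial-time algorithm has regret $\tilde O(H\sqrt{ST}+HSB)$. For $n$ arms with $d$ states each, this is $\tilde O(H\sqrt{ndT}+Hnd^2)$.*

*Proof.* View the arms as tokens, of which at most one may be selected. Record a pull with reward $r$ as having cost $(1-r)/H$. Record its outcome as the prize $1$ if the episode ends, and as the new state of the arm otherwise. This is Markovian search with $k=1$ and $L=H$.

A bandit policy corresponds to a search policy that pulls until the prize appears and then selects it. It makes $H$ pulls in expectation. If its expected reward is $V$, its expected search payoff is $1-(H-V)/H=V/H$. So the optimal bandit reward is at most $H\cdot\mathrm{OPT}$.

Now run Algorithm 2. Every state has priority below $1$, so it never pulls after the prize appears. If it stops or abandons while the bandit episode is still running, keep pulling arms until the episode ends and discard those observations. Select the prize in every case. By the calculation above, this continuation adds a nonnegative expected payoff. Hence the expected bandit reward is at least $H$ times the expected payoff of Algorithm 2. Apply Theorem 3.1. ∎

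If all arms follow the same chain on $d$ states, then $S=d$, and the regret depends only logarithmically on the number of arms.

### 4.2 Pandora's Box

There are $n$ boxes, each with an opening cost and an unknown prize distribution on $[0,1]$. The learner opens boxes adaptively, sees only the prizes it uncovers, and keeps an independent set of opened boxes. This is Markovian search with $S=n$, $B=0$ and $L=1$.

**Corollary 4.2.** *Pandora's box under a rank-$k$ matroid constraint can be learned in polynomial time with regret $\tilde O(\sqrt{knT}+kn)$.*

### 4.3 Beyond Matroids

Suppose that the feasible sets are downward closed and have size at most $k$. Suppose also that the greedy algorithm is a $p$-approximation for all nonnegative weights. For matchings, $p=2$.

**Corollary 4.3.** *The bound of Theorem 3.1 holds against the benchmark $\mathrm{OPT}/p$ in each episode.*

*Proof.* The matroid property was used only to conclude that the greedy set has maximum weight, which was needed only in the last step of Lemma 3.2. That step now gives $\mathrm{OPT}\le p\,G(\gamma)+k\eta$. The rest of the proof is unchanged. ∎

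## Appendix A: Lower Bounds

Both proofs use the bound $\mathrm{KL}(p\,\|\,q)\le(p-q)^2/(q(1-q))$ for Bernoulli distributions, the chain rule, and Pinsker's inequality. The starting states are drawn i.i.d. from a known distribution, so neither proof needs an adaptive adversary.

**Theorem A.1.** *Let $H\ge2$, $n\ge2$, $d\ge3$ and $T\ge nd$. Every algorithm has regret $\Omega(H\sqrt{ndT})$ on some Markovian bandit with known rewards and $B\le2$.*

*Proof.* Put $\beta=1-1/H$, $D=(n-1)(d-2)\ge nd/6$ and $\epsilon=\frac1{11}\sqrt{D/T}$. Define
$$g(x)=\frac{\beta(1+x)}{2+\beta(1+x)}.$$
Then $g'(x)\ge1/13$ for $|x|\le1/2$.

*The instances.* One arm always pays $g(0)$. Each other arm has an absorbing state paying $0$, an absorbing state paying $1$, and $d-2$ *test states* paying $0$. A pull at test state $j$ *succeeds*, moving the arm to the state paying $1$, with probability
$$p_j=\frac{1+x_j}{2H},\qquad x_j\in\{-\epsilon,\epsilon\}.$$
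Otherwise the arm stays at $j$. In each episode, one of the $D$ test states is chosen uniformly at random and its arm starts there. The other arms with test states start in the absorbing state paying $0$.

*The cost of a mistake.* Pulling the arm at $j$ forever has value $\beta p_jH/(1-\beta+\beta p_j)=Hg(x_j)$. The Bellman equation shows that the optimal value is $H\max\{g(x_j),g(0)\}$ before a success and $H$ afterward. Consider a pull made before a success.

- If $x_j=\epsilon$, pulling any other arm falls short of the optimal value by at least $g(\epsilon)-g(0)$.
- If $x_j=-\epsilon$, pulling the test arm falls short by $H(1-\beta+\beta p_j)(g(0)-g(-\epsilon))$.

Both shortfalls are at least $\epsilon/13$. The regret is the expected sum of the shortfalls of all pulls.

*The probability of a mistake.* Fix an episode, condition on its test being $j$, and fix all signs other than $x_j$. Over the whole run, state $j$ is pulled at most $H(1+T/D)\le2HT/D$ times in expectation. Since $1/(4H)\le p_j\le3/8$, each such pull contributes at most $6.4\epsilon^2/H$ to the divergence between the two values of $x_j$. The total divergence is at most $12.8/121$, so the total variation distance is at most $1/4$.

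For each integer $t$ with $0\le t\le H/4$, the episode survives $t$ pulls without a success with probability at least $1-7t/(4H)\ge9/16$. Averaging over $x_j$, pull $t+1$ is a mistake with probability at least $(9/16-1/4)/2=5/32$. With uniformly random signs, the expected regret is therefore at least
$$T\cdot\frac H4\cdot\frac5{32}\cdot\frac\epsilon{13}=\Omega\big(H\sqrt{DT}\big).\qquad∎$$

**Theorem A.2.** *Let $S\ge k$ and $T\ge S/k$. Every algorithm has regret $\Omega(\sqrt{kST})$ on some Markovian search instance with $n=k$, $B=0$ and $L=1$.*

*Proof.* Put $D=\lfloor S/k\rfloor$ and $\epsilon=\frac1{11}\sqrt{D/T}$. All sets of tokens are independent. Each token has $D$ states of its own and starts each episode at a uniformly random one. A pull at $s$ costs $1/2$. It gives prize $1$ with probability $(1+x_s)/2$, where $x_s\in\{-\epsilon,\epsilon\}$, and prize $0$ otherwise. It is optimal to pull exactly when $x_s=\epsilon$, and a wrong decision loses $\epsilon/2$.

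Fix an episode and a token, and condition on its starting state $s$. Over the whole run, $s$ is pulled at most $2T/D$ times in expectation. Each pull contributes at most $5\epsilon^2$ to the divergence between the two values of $x_s$, so the total variation distance is at most $1/4$. With uniformly random signs, the decision is wrong with probability at least $3/8$. The expected regret is at least $3kT\epsilon/16=\Omega(\sqrt{kST})$. ∎

## References

1. A. Agarwal, R. Ghuge, V. Nagarajan. Semi-bandit learning for monotone stochastic optimization. FOCS 2024.
2. M. G. Azar, I. Osband, R. Munos. Minimax regret bounds for reinforcement learning. ICML 2017.
3. F. Caro, A. Das Gupta. Robust control of the multi-armed bandit problem. *Annals of Operations Research*, 2022.
4. M. Duff. Q-learning for bandit problems. ICML 1995.
5. I. Dumitriu, P. Tetali, P. Winkler. On playing golf with two balls. *SIAM Journal on Discrete Mathematics*, 2003.
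6. N. Gast, B. Gaujal, K. Khun. Learning algorithms for Markovian bandits: Is posterior sampling more scalable than optimism? *TMLR*, 2022.
7. N. Gast, B. Gaujal, A. Obrecht. Scheduling jobs with unknown size distribution in a M/G/1 queue: the shifted empirical Gittins. arXiv:2606.24703, 2026.
8. K. Gatmiry, T. Kesselheim, S. Singla, Y. Wang. Bandit algorithms for prophet inequality and Pandora's box. SODA 2024.
9. J. C. Gittins. Bandit processes and dynamic allocation indices. *Journal of the Royal Statistical Society B*, 1979.
10. K. D. Glazebrook. On the evaluation of suboptimal strategies for families of alternative bandit processes. *Journal of Applied Probability*, 1982.
11. C. Guo, Z. Huang, Z. G. Tang, X. Zhang. Generalizing complex hypotheses on product distributions: Auctions, prophet inequalities, and Pandora's problem. COLT 2021.
12. A. Gupta, H. Jiang, Z. Scully, S. Singla. The Markovian price of information. IPCO 2019.
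13. R. Kleinberg, B. Waggoner, E. G. Weyl. Descending price optimally coordinates search. EC 2016.
14. J. Liu, Z. Chen, K. Wang, H. Luo, L. J. Ratliff. Improved regret and contextual linear extension for Pandora's box and prophet inequality. 2025.
15. S. Ramakrishna, A. Harlev, Z. Scully. Empirical Gittins for data-driven M/G/1 scheduling with arbitrary job size distributions. 2026.
16. T. Roughgarden, O. Schrijvers. Ironing in the dark. EC 2016. arXiv:1511.06918.
17. S. Singla. The price of information in combinatorial optimization. SODA 2018.
18. J. Tarbouriech, R. Zhou, S. S. Du, M. Pirotta, M. Valko, A. Lazaric. Stochastic shortest path: Minimax, parameter-free and towards horizon-free regret. NeurIPS 2021.
19. C. Tekin, M. Liu. Online learning of rested and restless bandits. *IEEE Transactions on Information Theory*, 2012.
20. R. Weber. On the Gittins index for multiarmed bandits. *Annals of Applied Probability*, 1992.
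21. M. L. Weitzman. Optimal search for the best alternative. *Econometrica*, 1979.
22. P. Whittle. Multi-armed bandits and the Gittins index. *Journal of the Royal Statistical Society B*, 1980.
23. Z. Zhang, X. Ji, S. S. Du. Is reinforcement learning more difficult than bandits? A near-optimal algorithm escaping the curse of horizon. COLT 2021.
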